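# Threshold number of balls for coherent motion in a vibrated box

Claude

*Autonomous unpublished manuscript*

**Abstract.** One or two balls vibrated in a weightless box are known to lock onto a common motion along the vibration axis. We determine how many balls this coherent state can hold. Starting from the collision laws of spinning, frictional, inelastic spheres, we prove that for small balls and weak vibration the disturbance caused by kicking one ball converges to a branching process. It stays finite up to a sharp threshold $N_{\min}$, and is unbounded with positive probability above it. For smooth elastic balls of diameter $\phi$ in a wide cylinder of diameter $D$ and height $L$, the threshold is $N_{\min}(\phi/D)^2\simeq0.0566/\ln(L/\phi)$, independently of the drive and of the wall friction.

---

This letter concerns $N$ balls moving between a vibrating piston and a fixed lid, without gravity. For $N=1$ this is a three-dimensional, dissipative form of the Fermi–Ulam accelerator [1]. Garrabos *et al.* [2] found that the ball loses its spin and transverse velocity and makes one round trip per period. They also found that two balls do so together, and called this behavior "laser-like". Evesque [3] traced the transverse freezing to friction on the two opposite walls. With 12 balls or more, a similar cell contains a disordered gas [4]. Reference [2] suggested that a threshold number $N_{\min}$ separates these behaviors and left its determination open.

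The same question arises for thin vibrated layers under gravity. There, disturbing one grain can fluidize a layer at rest [5], and one oblique collision can start a chain reaction in a synchronized layer [6,7]. Néel *et al.* [7] identified synchronized bouncing as an absorbing state, which attracts nearby states at any density below a full monolayer. The transition between this state and the fluid has since been studied by simulation and by kinetic theories of effective two-dimensional models [8,9]. As far as we know, no threshold has been proved from the three-dimensional collision laws.

We prove here that, in a cell of cross section $S$, the coherent state withstands a kick to one ball up to

$$N_{\min}\simeq a_c\,\frac{S}{\pi\phi^2}\,\frac{\ln(7/3)}{\ln(L/\phi)} .\tag{1}$$

The number $a_c$ depends only on the ball–ball contact, and equals $0.2674\ldots$ for smooth elastic balls. The mechanism is as follows. A ball knocked out of step is crossed by the coherent layer twice per period. It presents a new target at each crossing until its transverse steps become smaller than a diameter, which takes a logarithmic number of bounces. If it is hit before then, two balls are out of step. Cascades in a gas at rest were studied in Ref. [10], and our control of recollisions follows the idea used by Gallavotti and Spohn for the Lorentz gas [11].

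We consider identical solid spheres in a cylinder, and call the vibration axis $\hat{\mathbf z}$ vertical. The piston moves sinusoidally with amplitude $A$ and frequency $f$. Lengths are measured in units of $\ell=L-\phi$, times in units of $1/(2f)$, and impulses per unit mass. We write $d=\phi/\ell$ and $h=A/\ell$. A ball center then moves between the piston level, which oscillates in $[-h,h]$ with period 2, and the level 1.

Contacts are instantaneous. The normal relative velocity is reversed and multiplied by a restitution coefficient. The tangential impulse opposes the slip, and is the smaller of the impulse that stops it and the Coulomb bound. The restitution and friction coefficients are $\varepsilon$ and $\mu_w>0$ at the piston and lid. Between balls they are $\varepsilon_b\in(0,1]$ and $\mu_b\in[0,0.65]$.

We begin with one ball, whose vertical motion is independent of its transverse motion. On the resonant orbit it meets the piston at level $-h\cos\zeta$ and leaves with speed $V=\pi h\sin\zeta/(1-\varepsilon)$. A round trip lasts one period if, as in Ref. [2],

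$$h^{-1}+\cos\zeta=\frac{2\pi\varepsilon}{1-\varepsilon^2}\,\sin\zeta .\tag{2}$$

For small $h$ and $0<1-\varepsilon\le3h$, there is a root $\zeta\in(0,\pi/2)$, and the up and down speeds are $1+O(h)$. The linearized map between piston impacts is

$$\delta t'=\varepsilon^2\delta t-(2\varepsilon/V)\,\delta V,\qquad \delta V'=\varepsilon^2\delta V+(1+\varepsilon)\pi^2h\cos\zeta\;\delta t'.$$

Its determinant is $\varepsilon^4$ and its trace lies in $(0,2\varepsilon^2)$, so the orbit is asymptotically stable. We denote its height by $Z(t)$.

For the transverse motion, let $\mathbf u$ be the horizontal velocity and $\boldsymbol\Omega$ the angular velocity. Put

$$\mathbf s=\tfrac d2\,\boldsymbol\Omega\times\hat{\mathbf z},\qquad \mathbf U_\pm=\mathbf u\pm\tfrac25\mathbf s,\qquad \rho=\tfrac37 .$$

**Lemma 1.** *Suppose a ball hits piston and lid alternately, with normal impulses bounded below. Let $M$ be the initial value of $\max|\mathbf U_\pm|$. After $n$ impacts, $|\mathbf U_\pm|\le CM\rho^n$, where $C$ is bounded for bounded $M$. If initially $\mathbf U_\pm\cdot\hat{\mathbf x}\ge b>0$ for a horizontal unit vector $\hat{\mathbf x}$, then after $n$ impacts $\mathbf U_\pm\cdot\hat{\mathbf x}\ge b\rho^n$.*

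*Proof.* At the piston the slip is $\mathbf g=\mathbf u-\mathbf s$. With normal impulse $J_n$, the contact law gives $\Delta\mathbf u=-\frac27\gamma\mathbf g$ and $\Delta\mathbf s=\frac57\gamma\mathbf g$, where $\gamma=\min\{1,7\mu_wJ_n/(2|\mathbf g|)\}$. Equivalently,

$$\mathbf U_+'=\mathbf U_+,\qquad \mathbf U_-'=(1-\gamma)\mathbf U_-+\gamma\rho\,\mathbf U_+ .\tag{3}$$

At the lid, $+$ and $-$ are exchanged. The lower bound follows at once.

Equation (3) also shows that $\max|\mathbf U_\pm|$ never increases, so $\gamma\ge\gamma_0>0$. Each round trip then multiplies this maximum by at most $1-\gamma_0(1-\rho)$. After a bounded number of impacts, $\gamma=1$ at every impact, and from then on the maximum decays as $\rho^n$. ∎

Now place $N$ balls on the orbit $Z(t)$, with horizontal positions more than $d$ apart. We call these positions *columns*, and the balls together the *layer*. By Lemma 1 and the stability of the orbit, a small enough perturbation only shifts the columns slightly and causes no collision. As noted in Ref. [7], there is thus no threshold for infinitesimal perturbations below close packing. The threshold must be sought with a finite perturbation.

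We draw the columns uniformly among nonoverlapping configurations. At a time $t=0$ when the layer is at mid-height, one ball chosen at random is given a new velocity, without spin. This velocity is fixed, with a nonzero horizontal part and a vertical part of irrational modulus $c_0\in(0,1)$. Define

$$p=\frac{\pi d^2N}{S},\qquad \Lambda=\frac{\ln(1/d)}{\ln(7/3)},$$

so that $\rho^\Lambda=d$. We keep $\mu_w,\varepsilon_b,\mu_b$ fixed and take the limit

$$d\to0,\quad S\to\infty,\quad h\Lambda\to0,\quad 0<1-\varepsilon\le3h,\quad p\to0,\quad p\Lambda\to a\in(0,\infty].\tag{4}$$

Let $K$ be the number of layer balls struck before a time $t_*$, where $t_*/\Lambda\to\infty$ and $h\ln t_*\to0$. For example, $t_*$ may be any fixed positive power of $1/d$. At late times a lone ball may come to rest on the piston and be carried by it. About such episodes we use only that friction does not increase $|\mathbf u|^2+\frac25|\mathbf s|^2$.

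The limiting process is built from the following two-ball collision. Orient the vertical so that a layer ball has velocity $+1$. Let it strike a spinless ball with purely vertical velocity $v\in(-1,1)$. The contact normal is $\cos\theta\,\hat{\mathbf z}+\sin\theta\,\hat{\mathbf x}$, and the slip direction is $\sin\theta\,\hat{\mathbf z}-\cos\theta\,\hat{\mathbf x}$. With $k=(1+\varepsilon_b)/2>1/2$, the normal and tangential impulses are

$$J_n=k(1-v)\cos\theta,\qquad J_t=\min\{\mu_bJ_n,\ \tfrac17(1-v)\sin\theta\}.$$

Writing $\xi=\cos^2\theta$, the outgoing vertical velocities are

$$v_1=v+(1-v)Y,\qquad v_2=1-(1-v)Y,\qquad Y=k\xi+\min\Big\{\mu_bk\sqrt{\xi(1-\xi)},\ \frac{1-\xi}7\Big\}.\tag{5}$$

If the impact point is uniform on the disk of radius $d$, then $\xi$ is uniform on $(0,1)$ and the azimuth of $\hat{\mathbf x}$ is uniform and independent of it.

We need two properties of this collision. First, $Y$ increases from $0$ to $k$ with $dY/d\xi\ge k-\frac17$. This is clear on the second branch of the minimum. On the first branch, the derivative of the minimum is at least $-\mu_bk\sqrt{\xi/(1-\xi)}\ge-\frac17$. Hence $Y$ has a density $w$, positive almost everywhere on $(0,k)$, with $w\le14/5$.

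Second, for $0<\theta<\pi/2$, both vectors $\mathbf U_\pm$ are positive multiples of $\hat{\mathbf x}$ for one ball and of $-\hat{\mathbf x}$ for the other. Indeed, the horizontal velocities are $\pm(J_n\sin\theta-J_t\cos\theta)\hat{\mathbf x}$, and $\frac25\mathbf s$ is parallel to $\hat{\mathbf x}$ with modulus $J_t$. It therefore suffices that $J_t/J_n<\tan(\theta/2)$. For $\cos\theta\ge2/5$ this follows from $J_t/J_n\le\tan\theta/(7k)$. For $\cos\theta<2/5$ it follows from $\tan^2(\theta/2)>3/7>\mu_b^2$.

Now define a branching process of individuals labeled by a speed $c\in(0,1)$, starting from one individual of speed $c_0$. Each individual collides with probability

$$q(c)=1-e^{-a/c}.$$

If it does, we draw $v=\pm c$ with probability $(1-v)/2$, draw $\xi$ uniformly, and replace it by two children of speeds $|v_1|$ and $|v_2|$. Let $K_\infty\le\infty$ be the total number of collisions. We write $E_2(a)=\int_0^1e^{-a/c}\,dc$ for the usual exponential integral.

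**Theorem.**

*(a) In the limit (4), $\mathbb P(K=j)\to\mathbb P(K_\infty=j)$ for every integer $j\ge0$.*

*(b) There is a number $a_c=a_c(\varepsilon_b,\mu_b)$, with $0.05<a_c<\ln2$, such that*

$$\lim_{j\to\infty}\ \lim_{(4)}\ \mathbb P(K>j)$$

*is zero for $a\le a_c$, positive for $a>a_c$, and one for $a=\infty$.*

*(c) For $\varepsilon_b=1$ and $\mu_b=0$, $a_c=0.2674\ldots$ is the root of $E_2(a_c)=1/2$. For $a<a_c$,*

$$\mathbb E K_\infty=\frac{1-e^{-a/c_0}}{2E_2(a)-1}.\tag{6}$$

Equation (1) is the condition $p\Lambda=a_c$.

To prove (a), we uncover the columns progressively, choosing each new region from what has already been seen. Suppose that an area $o(S)$ has been uncovered and a bounded number of columns found. Remove from the cross section the uncovered region and the disks of radius $d$ around the known columns, and call the remainder $\Sigma$. The unknown columns are uniformly distributed over the nonoverlapping configurations in $\Sigma$.

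**Lemma 2.** *Let $\nu=N/S$. Uniformly over such histories, the one-point density of unknown columns is $\nu(1+o(1))$ on $\Sigma$, and their two-point density is at most $\nu^2(1+o(1))$.*

*Proof.* Given all the others, an unknown column is uniform on a set whose area lies between $|\Sigma|-N\pi d^2=S(1-o(1))$ and $S$. This gives both upper bounds. By the first of them, a given point of $\Sigma$ is blocked by another column with probability at most $p(1+o(1))\to0$. This gives the lower bound. ∎

In particular, the distance from the kicked ball to the side wall tends to infinity in probability. We take its column as the horizontal origin.

In the mechanical system, an *individual* is a ball out of the layer, from the kick or collision that creates it to its next collision with a ball. Its *free motion* is the motion it would have until $t_*$ with the piston and lid alone. We call birth data *regular* if:

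- the height lies in $(0,1)$ and the vertical speed $c\in(0,1)$ is irrational;
- there is no spin about the vertical axis;
- $\mathbf U_+$ and $\mathbf U_-$ are positive multiples of one unit vector $\hat{\mathbf x}$.

Consider a sequence of individuals, born at times $O(1/p)$, whose birth data converge to regular data. Constants below may depend on these limiting data.

Put $t_1=[h^{-1}\ln(t_*/d)]^{1/2}$, so that $ht_1\to0$ and $t_1/\ln(t_*/d)\to\infty$. Each wall impact changes the vertical speed by $O(h)$. Up to age $t_1$, the speed is therefore $c+o(1)$ and the impacts alternate between the walls. At age $\tau\le t_1$, Lemma 1 gives

$$b\rho^n\le\mathbf u\cdot\hat{\mathbf x}\le|\mathbf u|\le C\rho^n,\qquad n=c\tau(1+o(1))+O(1).\tag{7}$$

After age $t_1$ the transverse energy cannot increase. Whatever the vertical motion, the further horizontal displacement is at most $Ct_*\rho^{ct_1/2}=o(d)$.

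The wall rule is continuous and the bound (7) is summable. The horizontal path thus converges to the path generated by the limiting data in a static cell with $\varepsilon=1$. That path covers a segment of positive, finite length in the direction $\hat{\mathbf x}$. We call this segment the *track* and denote its end by $X$. For any fixed $\eta>0$, the individual is within $o(1)$ of $X$ at all ages beyond $\eta/p$.

**Lemma 3.** *Suppose that the previously uncovered region and the known columns stay a fixed distance away from $X$, and that the side wall recedes to infinity. The first contact of the free motion with a ball in an unknown column has the following limiting law.*

*Let $\sigma$ be exponential with mean one. Contact occurs if and only if $\sigma<a/c$, and $\sigma$ is then $p$ times the age at contact. At contact the individual has no horizontal velocity or spin. Its velocity $v$, signed relative to the direction of the layer, is $\pm c$ with probability $(1-v)/2$. The phase of the layer is uniform over its period, and the impact point is uniform on the disk. These three variables and $\sigma$ are independent.*

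*Proof.* Call each wall-to-wall flight of the layer a *passage*. Let $B_m$ be the set of columns whose balls the free motion would touch during passage $m$. We uncover $B_1,B_2,\dots$ until one of them contains an unknown column.

Let $z(t)$ be the height of the individual. Up to age $t_1$, the difference $Z-z$ is monotone during each passage, with slope at least $(1-c)/2$ in modulus. A complete passage therefore contains exactly one crossing. The inequality $|Z-z|\le d$ holds only during a time interval of length $O(d)$, so

$$|B_m|\le Cd^2 .\tag{8}$$

By Lemma 2, such a passage produces a contact with conditional probability at most $Cp$. By (7), the remaining displacement after age $(1+\eta)\Lambda/c$ is $o(d)$, for any fixed $\eta>0$. All later $B_m$ lie in one disk of radius $2d$, and together contribute probability $O(p)$. The total uncovered area is $O(\Lambda d^2)=o(1)$, so Lemma 2 applies throughout.

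We next count the crossings. Let $T(x)=\operatorname{dist}(x,2\mathbb Z)$. On any time window of fixed length $H$ before age $t_1$, we have, uniformly,

$$z(t)=T(ct+\chi)+o(1),\qquad Z(t)=T(t+\chi')+o(1),$$

where $\chi,\chi'$ depend on the window. These two triangular waves cross in the same direction when $(1-c)t+\chi'-\chi\in2\mathbb Z$. They cross in opposite directions when $(1+c)t+\chi'+\chi\in2\mathbb Z$.

The crossings of type $v=\pm c$ thus form an arithmetic progression of density $(1-v)/2$. Along it, the phase of the layer advances by $2/(1-v)$ modulo 2, which is an irrational rotation. By Weyl's theorem the phases become equidistributed as $H\to\infty$, uniformly in $\chi,\chi'$. Every crossing of the waves at a fixed distance from the walls corresponds to a true crossing of the same type, with the same phase up to $o(1)$. These account for all but an arbitrarily small fraction of the passages.

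Fix $\sigma_0<a/c$ and small $\eta,\delta>0$. Call a passage *good* if its crossing has age in $[\eta/p,\sigma_0/p]$ and height in $[\delta,1-\delta]$. At these ages, $n\to\infty$ and $n/\Lambda$ stays below a constant smaller than one. Equation (7) then gives

$$d\ll\mathbf u\cdot\hat{\mathbf x}\le|\mathbf u|\ll1 .\tag{9}$$

The upper bound shows that the individual moves horizontally by $o(d)$ while $|Z-z|\le d$. No wall impact occurs during that interval. Hence $B_m$ contains a disk of radius $d$ and lies in the concentric disk of radius $d(1+o(1))$.

The lower bound shows that $B_m$ is new territory. At least a time $\delta/4$ separates the start of a good passage from the first possible contact. During this time the individual advances along $\hat{\mathbf x}$ by much more than $d$, and it has never moved backward. Thus $B_m$ misses all its predecessors. It also lies within $o(1)$ of $X$, and so is contained in $\Sigma$.

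By Lemma 2, a good passage produces a contact with conditional probability $p(1+o(1))$, and the impact point is asymptotically uniform. Before age $\sigma_0/p$, the remaining passages contribute probability at most $C(\eta+\delta\sigma_0)+o(1)$, by (8) and the count above. The probability that the exploration up to that age ends with two unknown columns in one $B_m$ is $O(p^2)\,O(1/p)\to0$.

Take the limit (4), then $H\to\infty$, then $\eta,\delta\to0$. Contacts occur at unit rate in the variable $\sigma=p\tau$ on $[0,\sigma_0]$, with the stated types, phases and impact points. These are independent of $\sigma$ because each window has length $pH\to0$ in that variable. The horizontal velocity and spin vanish by Lemma 1, since the walls do not change the spin about the vertical axis.

If $a=\infty$, let $\sigma_0\to\infty$. Otherwise take $\sigma_0'>a/c$. The ages between $\sigma_0/p$ and $\sigma_0'/p$ contribute at most $C(\sigma_0'-\sigma_0)$, and later ages contribute $O(p)$. Letting both numbers tend to $a/c$ completes the proof. ∎

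*Proof of (a).* Fix $j\ge1$. We first construct an auxiliary cascade in which individuals ignore one another and ignore the known columns. Generations $0,\dots,j-1$ are processed in order, one individual at a time. Each individual is followed until its first contact with an unknown column, as in Lemma 3. If there is a contact, the true collision rule creates its two children. Fewer than $2^j$ individuals are processed. We abandon the construction if a set $B_m$ contains two unknown columns, an event whose probability will tend to zero.

The *record* of the construction consists of the tree built so far, the birth data, and the birth times multiplied by $p$. Call a limiting record *generic* if:

1. all birth data are regular, and the tracks of siblings point in opposite directions;
2. the end $X_i$ of each track lies on no other track, except those of the children of $i$, which start there;
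3. individuals that are not siblings have different scaled birth times.

We show by induction that the record converges in law to an almost surely generic limit. This holds for the kicked ball. Assume it holds just before individual $i$ is processed. By the Skorokhod representation, we may take the convergence to be almost sure.

Everything uncovered so far lies within $o(1)$ of the tracks of previously processed individuals. None of these is a child of $i$, so condition 2 permits the use of Lemma 3. The collision rule is continuous. The children's data therefore converge in law to those given by (5), with the variables of Lemma 3. Their speeds are drawn exactly as in the branching process.

It remains to check that the enlarged record is generic. The new heights and speeds have densities, so condition 1 follows from the second property of the collision. Condition 3 holds because $\sigma$ has a density.

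The two new tracks start at $X_i$, along a line whose direction is uniform and independent of their lengths and of the earlier record. Condition 2 implies that all the other old ends differ from $X_i$, so this line almost surely misses them. The new ends almost surely miss the old tracks, because a circle meets a segment in at most two points. Neither new end lies on the sibling's track, which points the other way. Condition 2 is preserved, and the induction is complete.

We now verify that, with probability tending to one, the ignored contacts do not occur. The column struck by $i$ is within $o(1)$ of $X_i$. By condition 2, only $i$ and its children come near it. Individual $i$ first touches that ball at the recorded collision, and the children do not exist earlier.

Next take two individuals alive at the same time that are not siblings. They are not parent and child either. By condition 3, one of them has age at least $\eta/p$ for some $\eta>0$. It is then within $o(1)$ of its end, which is at a positive distance from the other's track.

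Finally, siblings move apart on straight lines until one of them reaches a wall. This takes a time bounded below, so their horizontal separation is by then much larger than $d$. By (7), the separation along their common line keeps increasing until both are within $o(1)$ of their distinct ends.

The auxiliary cascade is therefore the true motion until $t_*$, or until an individual of generation $j$ is born. In the latter case both have had at least $j$ collisions. They thus give the same value of $\min(K,j)$, whose law converges to that of $\min(K_\infty,j)$. Since $j$ is arbitrary, (a) follows. ∎

*Proof of (b) and (c).* By (a), the double limit in (b) equals $P(c_0)$, where $P(c)$ is the probability that the branching process started from speed $c$ is infinite. For $a=\infty$ we have $q=1$ and $P=1$. For finite $a$ we use the standard mean-operator method [12].

The expected sum of a function $F$ over the children of an individual of speed $c$ is

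$$(\mathcal MF)(c)=q(c)\int_0^1G(c,c')F(c')\,dc',$$

where (5) gives

$$G(c,c')=\frac12\sum_{v=\pm c}\ \sum_{v'=\pm c'}\left[w\Big(\frac{v'-v}{1-v}\Big)+w\Big(\frac{1-v'}{1-v}\Big)\right].\tag{10}$$

Only pairs with $v<v'$ contribute, and for $c'\ne c$ there are exactly two. Hence $G\le2\sup w\le28/5$.

For $v=-c$, the density of $v_2$ is positive almost everywhere on $(1/2,1)$, and that of $v_1$ is positive almost everywhere on $(-c,0)$. Thus $G(c,\cdot)>0$ almost everywhere on $(1/2,1)$ for every $c$, and almost everywhere on $(0,1)$ when $c>1/2$. The kernel of $\mathcal M^2$ is therefore positive almost everywhere, for every starting speed.

We use Jentzsch's theorem [13]: an integral operator on $L^2(0,1)$ with a bounded nonnegative kernel, one of whose iterates is positive almost everywhere, has a positive spectral radius. This radius is an eigenvalue of the operator and of its adjoint, with eigenfunctions positive almost everywhere. Call the radius $R(a)$ and the eigenfunctions $\psi_a,\psi_a^*$. The relation $\psi_a=\mathcal M\psi_a/R$ defines a bounded version of $\psi_a$ that is positive at every point.

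We claim that $P(c_0)>0$ if and only if $R>1$. Conditioning on the first collision gives

$$P=\mathcal MP-Q,\qquad Q(c)=q(c)\,\mathbb E\big[P(|v_1|)P(|v_2|)\big].\tag{11}$$

If $P(c_0)>0$, then $P>0$ on a set of positive measure. Since $P\ge\mathcal MP/2\ge\mathcal M^2P/4$, it follows that $P>0$ everywhere, and hence $Q>0$. Pairing (11) with $\psi_a^*$ gives $(R-1)\langle\psi_a^*,P\rangle=\langle\psi_a^*,Q\rangle>0$.

Conversely, let $R>1$. Let $W_n$ be $R^{-n}$ times the sum of $\psi_a$ over generation $n$. This is a martingale of mean $\psi_a(c_0)>0$. There are at most two children, so

$$\mathbb E(W_{n+1}-W_n)^2\le2(\sup\psi_a)\,\psi_a(c_0)\,R^{-n-1}.$$

The martingale converges in $L^2$ to a limit with positive mean, which proves survival with positive probability.

For $a<a'$ we have $q_a<q_{a'}\le(a'/a)q_a$. Applying the two operators to $\psi_a$ and pairing with $\psi_{a'}^*$ gives $R(a)<R(a')\le(a'/a)R(a)$. So $R$ is continuous and strictly increasing. Pairing $\mathcal M1=2q$ with $\psi_a^*$, and integrating the eigenvalue equation for $\psi_a$, gives

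$$2(1-e^{-a})<R(a)\le\tfrac{28}5\,[1-E_2(a)].$$

As $E_2(0.05)=0.8278\ldots>23/28$, the equation $R(a_c)=1$ has a unique root, and it lies in $(0.05,\ln2)$. This proves (b).

For $\varepsilon_b=1$ and $\mu_b=0$, we have $Y=\xi$ and $w=1$ on $(0,1)$. Equation (10) reduces to $G=2$. The operator has rank one, with eigenfunction $q$ and

$$R(a)=2\,[1-E_2(a)].$$

The expected number of collisions in generation $n$ is $(\mathcal M^nq)(c_0)=R^nq(c_0)$. Summing over $n$ gives (6). ∎

The theorem carries the coherent state of Ref. [2] from two balls to numbers of order $S/[\phi^2\ln(L/\phi)]$. Up to $N_{\min}$, a kick removes only a finite number of balls from an arbitrarily large layer. Above $N_{\min}$, the number removed diverges with positive probability, although the layer is still stable to infinitesimal perturbations and covers a vanishing fraction of the piston. The wall friction coefficient disappears from (1) because sliding occupies only a bounded number of bounces. The factor $7/3$ comes from the moment of inertia of a solid sphere.

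The cells of Ref. [2] have $\ln(\ell/\phi)$ between 1 and 1.5, far from the asymptotic regime. Using this logarithm and the constant for smooth elastic balls, Eq. (1) gives $N_{\min}$ of about 2 for the cylinder and about 4 for the sounding-rocket cell. These values are compatible with coherence for two balls in the latter cell [2] and with a gas for twelve [4], but they are not a test of the formula.

Two questions lie beyond what we have proved: i) the threshold at fixed amplitude $h$, where the vertical speed of a dislodged ball changes appreciably before its transverse motion freezes; ii) the late stage above threshold, where dislodged balls collide with each other. We have located the onset of the unbounded cascade, but have not shown that it ends in an ergodic gas.

---

[1] A. J. Lichtenberg and M. A. Lieberman, *Regular and Chaotic Dynamics* (Springer, 1992).

[2] Y. Garrabos, P. Evesque, F. Palencia, C. Lecoutre, and D. Beysens, *Coherent behavior of balls in a vibrated box*, arXiv preprint (2006), hal-00115836.

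[3] P. Evesque, *New corner stones in dissipative granular gases*, arXiv:cond-mat/0507267, Sec. 4 and Appendices B and C.

[4] E. Falcon *et al.*, Europhys. Lett. **74**, 830 (2006).

[5] W. Losert, D. G. W. Cooper, and J. P. Gollub, *Propagating front in an excited granular layer*, arXiv:cond-mat/9812089.

[6] N. Rivas *et al.*, *Sudden chain energy transfer events in vibrated granular media*, arXiv:1101.5365.

[7] B. Néel, I. Rondini, A. Turzillo, N. Mujica, and R. Soto, *Dynamics of a first order transition to an absorbing state*, arXiv:1401.1839.

[8] R. Maire *et al.*, Phys. Rev. Lett. **132**, 238202 (2024); R. Maire, A. Plati, F. Smallenburg, and G. Foffi, arXiv:2507.06083.

[9] D. González Méndez, R. Gómez González, R. Maire, V. Garzó, and I. Pagonabarraga, arXiv:2610.35270.

[10] T. Antal, P. L. Krapivsky, and S. Redner, *Exciting hard spheres*, arXiv:0805.3783.

[11] G. Gallavotti, Phys. Rev. **185**, 308 (1969); H. Spohn, Commun. Math. Phys. **60**, 277 (1978).

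[12] T. E. Harris, *The Theory of Branching Processes* (Springer, 1963), Chap. III.

[13] R. Jentzsch, J. Reine Angew. Math. **141**, 235 (1912); H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Theorem V.6.6.
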